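\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\abs}{\trianglelefteq}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\PiP}{\Pi_2^{\mathrm{P}}}

\title{The complexity of quantified constraints: Hubie polymorphisms,\\ small adversaries and the elimination of alternation}
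\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ be a finite constraint language on a finite domain, with or without constants. We prove that either $\QCSP(\cA)$ is Pspace-complete, or it reduces in polynomial time to its own restriction to $\forall\exists$-sentences. This strengthens Zhuk's $\PiP$ versus Pspace dichotomy and answers two of his questions.

The border between the two cases is decidable. It is drawn by the presence of one polymorphism, which we call a split Hubie polymorphism because it generalises the operations behind collapsibility. When this polymorphism is present, every false sentence with $n$ universal variables is refuted by $O(n)$ plays of the universal player. This is optimal, and replaces a polynomial bound whose exponent is doubly exponential in the size of the domain. We also deduce that every $\QCSP(\cA)$ is NP-hard or in co-NP.

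The proof shows, by means of absorption theory, that outside the Pspace-hard case the universal quantifier has a Helly property.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} $\CSP(\cA)$ asks whether a sentence built from $\exists$, $\wedge$ and $=$ holds in a fixed finite structure $\cA$, the \emph{constraint language}. It is in P or NP-complete, and the polymorphisms of $\cA$ determine which \cite{Bulatov,ZhukCSP}. The \emph{quantified} problem $\QCSP(\cA)$ admits $\forall$ as well, and can be Pspace-complete.

Much of the algebraic theory of the QCSP follows one plan. One first understands the $\Pi_2$-sentences $\forall\bar x\,\exists\bar y\,\psi$, and then shows that further alternation changes nothing. Chen's collapsibility \cite{ChenCollapse} and switchability \cite{ChenPGP} are conditions under which this succeeds. Carvalho, Madelaine, Martin and Zhuk \cite{CMMZ} proved that a projective, non-degenerate sequence of adversaries which suffices for $\Pi_2$-sentences suffices for all sentences. With \cite{ZhukGap}, this places $\QCSP(\cA)$ in NP when $\cA$ has constants and its polymorphisms have the \emph{polynomially generated powers} property (PGP). The constants were removed in \cite{ZhukPGP}.

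Chen conjectured that, with constants, all remaining cases are Pspace-complete \cite{Meditations}. Zhuk and Martin \cite{ZM} refuted this: without PGP the problem can be in P, or complete for co-NP, DP or $\Theta_2^{\mathrm P}$. Zhuk \cite{ZhukPi2} then found a $\PiP$-complete example, and proved that every $\QCSP(\cA)$ is Pspace-complete or in $\PiP$. His theorem leaves open whether the plan above can still be carried out. Write $\Pi_2$-$\QCSP(\cA)$ for the restriction of $\QCSP(\cA)$ to $\Pi_2$-sentences.

\begin{question}[{\cite[Questions 6 and 7]{ZhukPi2}}]\label{q:zhuk}
If $\QCSP(\cA)$ is in $\PiP$, must it be polynomially equivalent to $\Pi_2$-$\QCSP(\cA)$? In particular, if the former is $\PiP$-complete, is the latter?
\end{question}

Zhuk's criterion for Pspace-hardness is relational, and he notes that no good criterion by polymorphisms is known. Our main contribution settles both matters for all finite languages. The polymorphisms in the statement are introduced in Definition~\ref{def:hubie}.

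\begin{theorem}\label{thm:main}
Let $\cA$ be a finite constraint language on a finite domain. If $\cA$ has no split Hubie-pol, then $\QCSP(\cA)$ is Pspace-complete. If it has one, then
\begin{enumerate}[(a)]
\item $\QCSP(\cA)$ reduces in polynomial time to $\Pi_2$-$\QCSP(\cA)$; and
\item there is a constant $c$ such that every false sentence with $n\ge1$ universal variables is already false against some adversary with at most $cn$ tuples.
\end{enumerate}
\end{theorem}

Part (a) answers Question~\ref{q:zhuk} positively, under the assumption $\PiP\ne\mathrm{Pspace}$ that is also made in \cite{ZhukPi2}. So alternation either makes the problem as hard as it can be, or contributes nothing to its complexity. Since $\Pi_2$-$\QCSP(\cA)$ is always in $\PiP$, the dichotomy of \cite{ZhukPi2} is a consequence.

Part (b) concerns Question 1 of \cite{ZhukPi2}, which asks how many plays the universal player needs. The bound proved there is
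\[ |A|^2\cdot(n|A|)^{2^{2|A|^{|A|+1}}}, \]
for sentences in which single existential and universal variables alternate. Ours is linear and does not depend on the number of existential variables. Example~\ref{ex:tight} shows that linear growth cannot be avoided. A bound on size alone does not give (a), because the reduction must also know the shape of the adversary. We obtain both parts from a bound on its width.

Our second contribution consists of two consequences. It is decidable which case of Theorem~\ref{thm:main} holds for a given $\cA$ (Corollary~\ref{cor:decide}). Moreover, every $\QCSP(\cA)$ is NP-hard or in co-NP (Corollary~\ref{cor:np}), which answers Question 5(4) of \cite{ZhukPi2}.

The idea of the proof is as follows. A conjunct $\forall v_1\dots\forall v_m\,\rho$ can be \emph{relaxed} by making all the $v_i$ equal. We show that, unless the problem is Pspace-hard, a false conjunction stays false when all but a bounded number of its conjuncts are relaxed. We then unfold the game one universal variable at a time, and after each step relax all but a bounded number of the positions reached.

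\subsection{Related work}

Our argument for Theorem~\ref{thm:main} rests on two substantial earlier results. One is the Pspace-hardness of Zhuk's mighty tuples \cite{ZhukPi2}. The other is the theorem of Barto and Bul\'in \cite{BB} that J\'onsson absorption implies absorption in finitely related algebras. They are stated as Theorems~\ref{thm:mighty} and~\ref{thm:BB}. We do not use the upper bound of \cite{ZhukPi2}.

Several ideas also come from Zhuk. These are the comparison of a universal quantifier with its diagonal, the use of arc consistency and of bounds on tree-shaped refutations, and the replacement of constants by $|A|$ outermost universal variables \cite{ZhukPGP,ZhukPi2}. What we add is that the comparison is an instance of J\'onsson absorption, that finiteness of the signature then gives a constant Helly number, and that this constant controls arbitrary alternation.

On the algebraic side, Lemma~\ref{lem:directed} is a finite case of a theorem of Kazda, Kozik, McKenzie and Moore \cite{KKMM}; see also \cite{BK}. Lemma~\ref{lem:diagonal} is a version for J\'onsson absorption of the theorem on constant tuples of Barto, Kozik and Willard \cite{BKW}; compare \cite{Kozik}. We include short proofs of both. The pigeonhole argument along a path in Section~\ref{sec:bound} is of the kind used by Barto \cite{Barto}. The trees in Section~\ref{sec:pi2} are universal trees of bounded Strahler number, as in the study of parity games \cite{DJT}.

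\subsection{Notation}

Throughout, $\cA$ is a relational structure with finitely many relations on a finite domain $A$ with $|A|\ge2$. We do not assume that it has constants. A \emph{pH-formula} (positive Horn) is built from the relations of $\cA$ and equality by $\wedge$, $\exists$ and $\forall$. A \emph{pp-formula} is one without $\forall$. Surjective polymorphisms of $\cA$ preserve all relations defined by pH-formulas \cite{BBCJK}.

We write $[k]$ for $\{1,\dots,k\}$ and $Z$ for $A^A$. The letter $z$ always denotes a tuple $(z_a)_{a\in A}$ of variables, which ranges over $Z$. One of its values is $\id$, given by $z_a=a$. For a binary relation $\rho$ and a set $L$, we write $\rho(L)$ for the set of $\rho$-successors of elements of $L$. Powers $\rho^N$ refer to relational composition.

\section{Relaxations, Hubie polymorphisms and mighty tuples}\label{sec:three}

\subsection{Three conditions}

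A \emph{mark} is a pH-formula presented in the form $\theta=\forall v_1\dots\forall v_m\,\rho$, where $\rho$ is a pH-formula that may have other free variables. Its \emph{relaxation} is
\[ \theta^\flat=\forall v\;\rho(v,\dots,v), \]
with $v$ substituted for every $v_i$. Clearly $\theta$ implies $\theta^\flat$.

\begin{definition}
The language $\cA$ is \emph{$k$-Helly} if every false sentence
\begin{equation}\label{eq:helly}
\forall\bar x\,\exists\bar y\;(\chi\wedge\theta_1\wedge\dots\wedge\theta_N),
\end{equation}
where $\chi$ is a pH-formula and the $\theta_j$ are marks, stays false when all but at most $k$ suitably chosen marks are relaxed.
\end{definition}

An operation $t$ is a \emph{minor} of $f$ if it arises by substituting variables of $t$ for the variables of $f$. Given such a substitution, a variable of $f$ \emph{lies over} the variable of $t$ that replaces it.

\begin{definition}\label{def:hubie}
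Let $t$ be a polymorphism of $\cA$ whose variables are divided into $k\ge2$ blocks of equal length. It is a \emph{split Hubie-pol} if
\begin{enumerate}[(H1)]
\item the operation $t(\bar x,\dots,\bar x)$, with the same variables in every block, is surjective; and
\item for each $i\in[k]$, $t$ is a minor of a polymorphism $f_i$ which remains surjective when the variables lying over the $i$th block are fixed to suitable values.
\end{enumerate}
\end{definition}

If $\cA$ has constants, we may identify the variables within each block, and (H1) holds by idempotency. The further requirement $f_i=t$ would then give the generalised Hubie-pols of \cite{CMMZ}. Fixing always the same value would give the Hubie-pols, which characterise collapsibility from a singleton source \cite{ChenCollapse,CMMZ}.

\begin{example}\label{ex:sink}
On $\{0,1,2\}$, let $s(x,y)$ be $x$ if $x=y$, and $2$ otherwise. Let $s'(x,y)$ be $x$ if $x=y$ or $y=0$, and $2$ otherwise. The operation $f(x,x',y)=s'(x,s(x',y))$ satisfies $f(x,x,y)=s(x,y)$ and $f(x,0,0)=x$. As $s$ is commutative, it is a split Hubie-pol of every language preserved by $s$ and $s'$. Such a language need not have PGP, and its QCSP can be co-NP-complete \cite{ZM}.
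\end{example}

\begin{definition}[after \cite{ZhukPi2}]
A \emph{mighty tuple} of $\cA$ consists of pH-definable relations $\Delta(z,\delta)$, $D(z,\delta,p)$, $P(z,\delta,p)$, $P'(z,\delta,p)$ and $Q(z,\delta,\bar v,p,p')$. Here $\delta,\bar v,p,p'$ are tuples of variables.When $z$ and $\delta$ are fixed, we regard $D,P,P'$ as sets of tuples $p$, and $Q$ as a family of binary relations $Q^{\bar v}$. We require that for every $z$ some $\delta$ satisfies $\Delta(z,\delta)$, and that for all such $z$ and $\delta$:
\begin{enumerate}[(M1)]
\item $D\neq\emptyset$, and every $Q^{\bar v}$ is an equivalence relation on $D$;
\item $Q^{\bar v}=D\times D$ when $\bar v$ is a constant tuple;
\item $P$ and $P'$ are classes of $\bigcap_{\bar v}Q^{\bar v}$.
\end{enumerate}
Finally we require:
\begin{enumerate}[(M1)]\setcounter{enumi}{3}
\item there is a $z$ such that $P\ne P'$ for all $\delta$ satisfying $\Delta(z,\delta)$.
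\end{enumerate}
\end{definition}

\begin{theorem}[Zhuk \cite{ZhukPi2}]\label{thm:mighty}
If $\cA$ has a mighty tuple, then $\QCSP(\cA)$ is Pspace-hard.
\end{theorem}

Zhuk proves this for his \emph{mighty tuple I}, in which $p$ is a single variable. To handle tuples $p$ of length $r$, pass to the domain $A^r$. Read the entries of $z$, $\delta$ and $\bar v$ from first coordinates, ignoring surplus entries of $z$. The five relations then form a mighty tuple I on $A^r$. Their QCSP reduces to $\QCSP(\cA)$ by replacing each variable with $r$ variables and each atom with its definition.

\subsection{Their equivalence}

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\cA$ has a split Hubie-pol.
\item $\cA$ is $k$-Helly for some $k$.
\item $\cA$ has no mighty tuple.
\end{enumerate}
\end{theorem}

The implication from (iii) to (ii) is the subject of Section~\ref{sec:absorption}. We prove the other implications now.

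\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Let $t$ have $k$ blocks of length $r$. Suppose that $N\ge k$ and that \eqref{eq:helly} becomes true when any one mark is relaxed. We show that \eqref{eq:helly} is true. This suffices: given a false sentence, keep a minimal set of unrelaxed marks and absorb the relaxed ones into $\chi$; fewer than $k$ marks can then remain.

Let $u$ be a value for $\bar x$. By (H1) there are tuples $u^1,\dots,u^r$ which, placed in every block, are mapped by $t$ to $u$. For $j\in[k]$ and $l\in[r]$, let $w^{j,l}$ be a witness for $\bar y$ at $\bar x=u^l$ when $\theta_j$ is relaxed. Let $w$ be the image of the $w^{j,l}$ under $t$. Since $t$ is surjective, $(u,w)$ satisfies $\chi$ and every $\theta_j$ with $j>k$.

Now let $i\le k$, let $\theta_i=\forall\bar v\,\rho$, and let $\alpha$ be a value for $\bar v$. By (H2) we can give each variable $\xi$ of $f_i$ a tuple $\alpha^\xi$ so that $f_i$ maps these tuples to $\alpha$, and $\alpha^\xi$ is constant whenever $\xi$ lies over block $i$. If $\xi$ lies over position $l$ of block $j$, then $(u^l,w^{j,l},\alpha^\xi)$ satisfies $\rho$. This follows from $\theta_i$ if $j\neq i$, and from $\theta_i^\flat$ if $j=i$. Applying the surjective polymorphism $f_i$ shows that $(u,w,\alpha)$ satisfies $\rho$.
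\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
We use a canonical sentence. For a finite set $I$, the table of an operation $A^I\to A$ is a tuple of variables indexed by $A^I$. A conjunction of atoms expresses that the operation is a polymorphism. Assume $k\ge1$ and put
\[ I_0=Z\times[k+1],\qquad I_i=\{(\omega,j,\alpha)\in I_0\times Z : j\ne i\text{ or $\alpha$ is constant}\}\quad(i\in[k+1]). \]
Let $\chi(z,t)$ say that $t\colon A^{I_0}\to A$ is a polymorphism which, for every $a\in A$, sends the tuple $(\omega,j)\mapsto\omega_a$ to $z_a$. Let $\theta_i(t)$ be the mark which says the following: for all $(v_a)_{a\in A}$ there is a polymorphism $f_i\colon A^{I_i}\to A$ such that
\begin{itemize}
\item $t$ is the minor of $f_i$ given by $(\omega,j,\alpha)\mapsto(\omega,j)$, and
\item for every $a$, $f_i$ sends the tuple $(\omega,j,\alpha)\mapsto\alpha_a$ to $v_a$.
\end{itemize}
The sentence $\forall z\,\exists t\,(\chi\wedge\theta_1\wedge\dots\wedge\theta_{k+1})$ is true once some $\theta_j$ is relaxed. Indeed, take for $t$ the projection onto $(z,j)$, and for each $f_i$ the projection onto $(z,j,\bar v)$. By (ii), the sentence itself is true.

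Take the witnesses for $z=\id$ and $\bar v=\id$, with blocks $Z\times\{j\}$. The tuple $(\omega,j)\mapsto\omega_a$ is the same in every block, which gives (H1). Over block $i$, the tuple $(\omega,j,\alpha)\mapsto\alpha_a$ does not depend on $a$, which gives (H2).
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Given a mighty tuple, consider
\[ \forall z\,\exists\delta\,\exists p_0\dots\exists p_N\;\Big(\Delta(z,\delta)\wedge P(z,\delta,p_0)\wedge P'(z,\delta,p_N)\wedge\bigwedge_{j=1}^N\forall\bar v\;Q(z,\delta,\bar v,p_{j-1},p_j)\Big). \]
This sentence is false by (M3) and (M4). By (M2) it becomes true when any one of its $N$ marks is relaxed. As $N$ is arbitrary, (ii) fails.
\end{proof}

\section{From unbounded alternation to the $\Pi_2$-case}\label{sec:pi2}

In this section $\cA$ is $k$-Helly with $k\geq1$, and
\[ \phi=\exists\bar y_0\,\forall x_1\,\exists\bar y_1\dots\forall x_n\,\exists\bar y_n\;\psi \]
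is a pH-sentence with $\psi$ quantifier-free and $n\ge1$. The tuples $\bar y_i$ may have any length. An \emph{adversary} is a set $\mathscr B\subseteq A^n$. As in \cite{ChenPGP,CMMZ}, $\phi$ is \emph{true against} $\mathscr B$ if there are Skolem functions that satisfy $\psi$ whenever $(x_1,\dots,x_n)\in\mathscr B$.

\subsection{Unfolding along a tree}

Let $\tau$ be a rooted tree of height at most $n$. Give each node $p$ at depth $i$ a copy $\bar y_p$ of $\bar y_i$ and, if $i>0$, a copy $x_p$ of $x_i$. For a formula $\theta(x_1,\dots,x_i,\bar y_0,\dots,\bar y_i)$, let $\theta\at p$ be its copy on the variables along the path from the root to $p$. If all leaves of $\tau$ have depth $n$, put
\[ \phi[\tau]=\forall(x_p)_p\;\exists(\bar y_p)_p\bigwedge_{p\text{ a leaf}}\psi\at p . \]
This is a $\Pi_2$-sentence. It is implied by $\phi$, since Skolem functions for $\phi$ can be applied along every path.

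Let $\phi_i=\forall x_{i+1}\exists\bar y_{i+1}\dots\forall x_n\exists\bar y_n\,\psi$, so that $\phi_n=\psi$. Unfold $\phi_i$ in the same way along the complete $|A|$-ary tree of height $n-i$, keeping its free variables free. The result is equivalent to $\phi_i$, as one sees by giving the children of every node all the values in $A$. Its universal quantifiers come first, so it is a mark. From now on we regard $\phi_i$ as this mark. Up to equivalence, its relaxation is
\[ \phi_i^\flat=\forall x\,\exists\bar y_{i+1}\dots\exists\bar y_n\;\psi(x_1,\dots,x_i,x,\dots,x,\bar y_0,\dots,\bar y_n). \]
In words, the universal player finishes the game by repeating one value.

\begin{lemma}\label{lem:thin}
If $\phi$ is false, there is a tree $\tau$ of height at most $n$, in which every internal node has $|A|$ children and every level has at most $k$ internal nodes, such that
\begin{equation}\label{eq:thin}
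\forall(x_p)_p\;\exists(\bar y_p)_p\bigwedge_{p\text{ a leaf}}\phi^\flat_{\mathrm{depth}(p)}\at p
\end{equation}
is false.
\end{lemma}

\begin{proof}
We grow the tree level by level. At stage $i$, at most $k$ leaves are \emph{live}, and these have depth $i$. We maintain that \eqref{eq:thin} is false when $\phi_i\at p$ is used in place of $\phi_i^\flat\at p$ at the live leaves. At stage $0$ the tree is one live node and the sentence is $\phi$.

Let $i<n$. Give each live leaf $|A|$ children, which become the live leaves. The new sentence is false. To see this, take a falsifying assignment of the old universal variables, and give the children of each former live leaf all the values in $A$. The conjuncts $\phi_{i+1}$ at these children then imply $\phi_i$ at their parent.

The new sentence has the form \eqref{eq:helly}, with one mark for each live leaf. By the Helly property it stays false when all but at most $k$ of these marks are relaxed. We declare the relaxed leaves no longer live. At stage $n$ we are done, since $\phi_n$ and $\phi_n^\flat$ are equivalent.
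\end{proof}

\begin{proposition}\label{prop:linear}
If $\phi$ is false, it is false against an adversary with at most $k|A|^2n$ tuples.
\end{proposition}

\begin{proof}
The tree of Lemma~\ref{lem:thin} has at most $k|A|n$ leaves. Fix values of the $x_p$ that falsify \eqref{eq:thin}. For each leaf $p$ and each $a\in A$, put into $\mathscr B$ the sequence of values on the path to $p$, padded with $a$ to length $n$. Skolem functions against $\mathscr B$ would give values of the $\bar y_p$ satisfying every conjunct of \eqref{eq:thin}.
\end{proof}

\subsection{One tree for all sentences}

Define trees $U(h,r)$ as follows. The tree $U(0,r)$ is a single node, and $U(h,0)$ is a path of length $h$. For $h,r>0$, the root of $U(h,r)$ has one subtree $U(h-1,r)$ and $|A|$ subtrees $U(h-1,r-1)$. All leaves have depth $h$, and for fixed $r$ there are $O(h^{r+1})$ nodes.

\begin{proposition}\label{prop:pi2}
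The sentence $\phi$ is true if and only if $\phi[U(n,k+1)]$ is true.
\end{proposition}

\begin{proof}
We have seen the forward direction. For a tree $\tau$ of height at most $h$, let $\tau^h$ arise by attaching to each leaf of depth less than $h$ exactly $|A|$ paths that reach depth $h$. If $\phi$ is false and $\tau$ is as in Lemma~\ref{lem:thin}, then $\phi[\tau^n]$ is false: give the paths attached to each leaf the $|A|$ constant assignments. So it is enough to embed $\tau^n$ in $U(n,k+1)$, root to root.

We prove by induction on $h$ that $\tau^h$ embeds in $U(h,w+1)$ whenever $\tau$ has height at most $h$, each node has at most $|A|$ children, and each level has at most $w$ internal nodes. This is clear if $\tau$ is a single node.

Otherwise $w\ge1$. Among the subtrees at the children of the root, choose one of greatest height, and extend and embed it in $U(h-1,w+1)$ by induction. It has an internal node on every level on which one of the other subtrees has one. So each of the others has at most $w-1$ internal nodes per level, and its extension embeds in $U(h-1,w)$.
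\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $\QCSP(\cA)$ is in Pspace. If $\cA$ has no split Hubie-pol, apply Theorems~\ref{thm:equiv} and~\ref{thm:mighty}. Otherwise $\cA$ is $k$-Helly for some $k$, and Propositions~\ref{prop:pi2} and~\ref{prop:linear} give (a) and (b).
\end{proof}

\begin{example}\label{ex:tight}
On $\{0,1,2\}$ consider the relations
\begin{align*}
G(x,x',y)&:\quad (x=0\to y=0)\ \wedge\ (x=1\wedge x'=0\to y=1),\\
H(w,y,w')&:\quad (w=0\vee y=0\to w'=0)\ \wedge\ (w=y=1\to w'=1),
\end{align*}
and the unary relation $\{0,2\}$. They are preserved by the operations $s$ and $s'$ of Example~\ref{ex:sink}, so this language has a split Hubie-pol. Take the prefix $\forall x_1\exists y_1\dots\forall x_n\exists y_n\,\forall x_{n+1}\exists w_1\dots\exists w_n$ and the matrix
\[ \bigwedge_{i=1}^nG(x_i,x_{i+1},y_i)\ \wedge\ w_1=y_1\ \wedge\ \bigwedge_{i=2}^nH(w_{i-1},y_i,w_i)\ \wedge\ w_n\in\{0,2\}. \]
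The sentence is false. While the universal player plays $1$, each $y_i$ must be $1$, since $x_{i+1}$ could be $0$. This forces $w_n=1$.

Suppose that for some $i\in[n]$ an adversary has no tuple beginning with $1^i0$. Set $y_j=x_j$ for all $j$, except that $y_i=2$ when $x_1=\dots=x_i=1$. All $G$-atoms hold and the $y_j$ are never all $1$. Choosing $w_j=2$ whenever its value is not forced then satisfies the matrix. So any adversary against which the sentence is false has at least $n$ tuples.
\end{example}

\section{Absorption and the Helly property}\label{sec:absorption}

It remains to prove (iii)$\Rightarrow$(ii) of Theorem~\ref{thm:equiv}. Throughout this section $\cA$ has no mighty tuple.

\subsection{An idempotent algebra}

Put $B=A^Z$, and define $\pi_a\in B$ by $\pi_a(\omega)=\omega_a$. For a pH-formula $\phi(z,y_1,\dots,y_n)$ let
\[ \sem\phi=\{(b_1,\dots,b_n)\in B^n:\phi(\omega,b_1(\omega),\dots,b_n(\omega))\text{ holds for all }\omega\in Z\}. \]
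Among the maps $e\colon B\to B$ that preserve all the relations $\sem\phi$, choose one whose image $K$ is smallest. After replacing $e$ by a power, we have $e\circ e=e$. Put
\[ [\phi]=\sem\phi\cap K^n=e(\sem\phi). \]
Since $\sem{y=z_a}=\{\pi_a\}$, every $\pi_a$ lies in $K$. We record two facts.
\begin{enumerate}[(F1)]
\item The relation $[\phi]$ is non-empty if and only if $\forall z\,\exists\bar y\,\phi$ is true. Conjunction, and existential quantification of a variable $y_i$, correspond to the same operations on the relations $[\phi]$ over $K$.
\item A map $g\colon K\to K$ that preserves all $[\phi]$ is a permutation, and $g^{-1}$ preserves all $[\phi]$.
\end{enumerate}
For (F1), choose witnesses separately for each $\omega$ and apply $e$. For (F2), note that $g\circ e$ preserves all $\sem\phi$, so its image is not smaller than $K$. The inverse of $g$ is then a power of $g$.

Let $\bK$ be the algebra on $K$ of all idempotent operations that preserve every $[\phi]$. Call a ternary operation $d$ of $\bK$ \emph{absorbing} if
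\[ d([\theta],[\theta^\flat],[\theta])\subseteq[\theta]\qquad\text{for every mark }\theta(z,\bar y). \]
For subuniverses $R\subseteq S$ of a power of $\bK$, possibly empty, write $R\abs S$ if $d(R,S,R)\subseteq R$ for all absorbing $d$. Always $R\abs R$. Applying $d$ to witnesses gives the usual rule:
\begin{enumerate}[(F1)]\setcounter{enumi}{2}
\item If $R_j\abs S_j$ for each $j$, then a relation pp-defined from the $R_j$ is $\abs$ the relation defined by the same formula from the $S_j$.
\end{enumerate}
A \emph{marked formula} is built by $\wedge$ and $\exists$ from pH-formulas and designated marks, with $z$ left free. Its relaxation $\theta^\flat$ relaxes all designated marks. By (F1) and (F3), $[\theta]\abs[\theta^\flat]$ for every marked formula $\theta$. Substituting entries of $z$ for entries of $z$ turns a marked formula into a marked formula.

\subsection{J\'onsson operations}

\begin{proposition}\label{prop:zigzag}
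There are binary operations $x=c_0,c_1,\dots,c_L=y$ of $\bK$ such that each pair $\{c_{j-1},c_j\}$ equals $\{d(x,x,y),d(x,y,y)\}$ for some absorbing $d$.
\end{proposition}

\begin{proof}
Let $\bar d=(d_{abc})_{(a,b,c)\in K^3}$ and $\bar v=(v_a)_{a\in A}$ be tuples of variables. Let $q_1,q_2,q_3\in B^{K^3}$ be the three projections $K^3\to K$. Call a pH-formula $\rho(z,\bar d,\bar v)$ \emph{suitable} if
\[ q_1,q_3\in\sem{\forall\bar v\,\rho}\qquad\text{and}\qquad q_2\in\sem{\forall v\,\rho(z,\bar d,v,\dots,v)}. \]
Suitable formulas are closed under conjunction, and they define finitely many relations. So there is a strongest one, $\rho_0$. Let $T(z,\bar d)$ be the mark $\forall\bar v\,\rho_0$, and let $W=T^\flat$.

\emph{Properties of $\rho_0$.} Each of the following formulas is suitable, and is therefore implied by $\rho_0(z,\bar d,\bar v)$:
\begin{itemize}
\item $\rho_0(z,\bar d,(v_{\sigma(a)})_a)$, for every $\sigma\colon A\to A$;
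\item $W(z,\bar d)$ and $W(z,(d_{bbb})_{abc})$;
\item $T(z,(d_{aac})_{abc})$ and $T(z,(d_{acc})_{abc})$.
\end{itemize}
In particular, $\rho_0$ is equivalent to $T$ when $\bar v=\id$, and to $W$ when $\bar v$ is constant.

Next, let $d\in\sem T$, viewed as a map $K^3\to B$. We claim that
\begin{equation}\label{eq:generic}
(e\circ d)([\theta],[\theta^\flat],[\theta])\subseteq[\theta]\qquad\text{for every mark }\theta.
\end{equation}
Let $\theta=\forall u_1\dots\forall u_m\,\rho(z,y_1,\dots,y_n,\bar u)$, and take $\bar a,\bar c\in[\theta]$ and $\bar b\in[\theta^\flat]$. The formula
\[ \bigwedge_{\iota\colon[m]\to A}\rho(z,d_{a_1b_1c_1},\dots,d_{a_nb_nc_n},v_{\iota(1)},\dots,v_{\iota(m)}) \]
is suitable, so it follows from $\rho_0$. Hence $d(\bar a,\bar b,\bar c)\in\sem\theta$, which gives \eqref{eq:generic}. Taking $m=0$ shows that $e\circ d$ preserves every $[\phi]$.

\emph{A candidate mighty tuple.} Let $\delta=(\delta_a)_{a\in K}$, and let $p,p'$ be indexed by $K^2$. Define
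\begin{align*}
\Delta(z,\delta)&=\exists\bar d\,\big(W\wedge(d_{aaa})_a=\delta\big),\\
E^{\bar v}(p,p')&=\exists\bar d\,\big(\rho_0\wedge(d_{aaa})_a=\delta\wedge(d_{aab})_{ab}=p\wedge(d_{abb})_{ab}=p'\big).
\end{align*}
Since $q_1\in\sem W$, every $z$ has a $\delta$ with $\Delta(z,\delta)$. Fix such $z$ and $\delta$. All constant $\bar v$ give the same relation $E^{\bar v}$, which we call $E$, and it contains every other $E^{\bar v}$. Put $p_\ell=(\delta_a)_{ab}$ and $p_r=(\delta_b)_{ab}$.

The table $(d_{bbb})_{abc}$ shows that $(p_\ell,p_r)\in E$. The tables $(d_{aac})_{abc}$ and $(d_{acc})_{abc}$ show that every $E^{\bar v}$ has a loop at both ends of every edge of $E$. Thus, for $N=|A|^{|K|^2}$, the relation $(E^{\bar v}\circ(E^{\bar v})^{-1})^N$ is the equivalence relation generated by $E^{\bar v}$ on the vertices of $E$.

Let $D$ be the connected component of $p_\ell$ in $E$, and let $Q^{\bar v}$ be this equivalence relation restricted to $D$. Let $P$ and $P'$ be the classes of $p_\ell$ and $p_r$ in $\bigcap_{\bar v}Q^{\bar v}$. These relations are pH-definable, uniformly in $z$ and $\delta$, and satisfy (M1)--(M3).

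\emph{The operations.} As $\cA$ has no mighty tuple, (M4) fails. So for every $\omega\in Z$ there is a $\delta^\omega$ for which $p_\ell$ and $p_r$ are joined by a walk of $2N$ edges of $E^{\id}$, taken alternately forwards and backwards. Each edge is witnessed by a table satisfying $T$.

Collecting the tables over all $\omega$ gives $d^1,\dots,d^{2N}\in\sem T$ with a common diagonal $\delta\colon K\to B$. Their binary minors $d^j(x,x,y)$ and $d^j(x,y,y)$ form a walk from $\delta(x)$ to $\delta(y)$. By (F2), $g=e\circ\delta$ is a permutation of $K$. The operations $g^{-1}\circ e\circ d^j$ are idempotent, are absorbing by \eqref{eq:generic}, and give the required walk from $x$ to $y$.
\end{proof}

\begin{lemma}\label{lem:directed}
There are absorbing operations $d_1,\dots,d_l$ satisfying
\begin{equation}\label{eq:jonsson}
d_1(x,x,y)=x,\qquad d_j(x,y,y)=d_{j+1}(x,x,y)\ \ (j<l),\qquad d_l(x,y,y)=y .
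\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the set of binary operations of $\bK$, a subuniverse of a power of $\bK$. Let $\Omega'$ consist of the pairs $(d(x,x,y),d(x,y,y))$ for all ternary operations $d$ of $\bK$, and let $\Omega$ consist of those pairs with $d$ absorbing. Both are reflexive subuniverses of $F^2$. Moreover $\Omega\abs\Omega'$, because $d(d',h,d'')$ is absorbing whenever $d,d',d''$ are.

Let $\le$ and $\preceq$ be the transitive closures of $\Omega$ and $\Omega'$. They are compatible preorders, and ${\le}\abs{\preceq}$ by (F3). We have $x\preceq y$ and want $x\le y$, so it suffices to show that the preorders coincide.

Suppose not, and let $F'$ be a minimal subuniverse of $F$ on which they differ. Take $a,b\in F'$ with $a\preceq b$ and $a\not\le b$. Any such pair generates $F'$, so $a\preceq c\preceq b$ for all $c\in F'$. We may therefore replace $a$ by a $\le$-maximal element of $F'$ above it.

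Evaluating the operations of Proposition~\ref{prop:zigzag} at $(a,b)$ gives a sequence $a=a_0,\dots,a_L=b$ in $F'$. Consecutive terms are $\le$-comparable, as $d(a,a,b)\le d(a,b,b)$ for absorbing $d$. If $b\preceq a$, the reverse inequalities hold too, and then $a\le b$. So $F''=\{c\in F':c\preceq a\}$ is a proper subuniverse of $F'$. Its elements are $\preceq$-equivalent to $a$, and hence $\le$-equivalent to $a$ by minimality of $F'$.

Suppose $a_{j-1}\in F''$. If $a_j\le a_{j-1}$, then $a_j\in F''$. If $a_{j-1}\le a_j$, then $a\le a_j$, so $a_j\le a$ by maximality, and again $a_j\in F''$. By induction $b\in F''$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:leak}
Let $\rho\abs\sigma$ be binary relations on $K$, and let $L,M\subseteq K$ be disjoint. Suppose that $\rho(L)=L$ and that every element of $M$ has a $\rho$-successor in $M$. Then $\sigma\cap(L\times M)=\emptyset$.
\end{lemma}

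\begin{proof}
Suppose that $\sigma$ has an edge from $L$ to $M$. From its tail, walk backwards along $\rho$ inside $L$ until reaching a vertex $a$ of a $\rho$-cycle. From its head, walk forwards along $\rho$ inside $M$ until reaching a $\rho$-cycle in $M$. Let $N$ be a large common multiple of the two cycle lengths.

Some vertex $b$ of the second cycle has $(a,b)\in\sigma^N$, while $(a,a),(b,b)\in\rho^N$. Since $\rho^N\abs\sigma^N$, each pair $(d_j(a,a,b),d_j(a,b,b))$ lies in $\rho^N$. By \eqref{eq:jonsson} there is a $\rho$-walk from $a\in L$ to $b\in M$. This contradicts $\rho(L)=L$.
\end{proof}

\subsection{Refutation by trees}

A relation on $D$ is \emph{subdirect} if it projects onto $D$ in every coordinate.

\begin{lemma}\label{lem:diagonal}
Every subuniverse $D$ of $\bK$ with $|D|>1$ has a proper non-empty subuniverse $E$ with the following property. If $R\abs S\subseteq D^m$, where $R$ is subdirect and $S$ contains $(a,\dots,a)$ for all $a\in E$, then $R\cap E^m\ne\emptyset$.
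\end{lemma}

\begin{proof}
Call a subdirect $\rho\subseteq D^2$ \emph{admissible for $E$} if $\rho\abs\sigma$ for some $\sigma\subseteq D^2$ containing $(a,a)$ for all $a\in E$. Form a digraph on the proper non-empty subuniverses of $D$, which include the singletons. Draw an arc from $E$ to $\rho(E)$ whenever $\rho$ is admissible for $E$ and $\rho(E)\neq D$. Choose a strong component with no outgoing arcs, and let $E$ be maximal under inclusion in that component.

We claim that every $\rho$ admissible for $E$ has $\rho(E)=D$ or $\rho(E)\subseteq E$. Let $\sigma$ witness admissibility, and suppose $\rho(E)\ne D$. The arc from $E$ to $\rho(E)$ lies on a closed walk. Composing the relations along this walk, and composing their witnesses, gives subdirect relations $\eta\abs\eta'$ with $\eta(E)=E$. The first factor of $\eta'$ is $\sigma$.

Every element of $D\setminus E$ has an $\eta$-predecessor, which must lie in $D\setminus E$. So $D\setminus E$ contains an $\eta$-cycle. By Lemma~\ref{lem:leak}, $\eta'(E)$ misses this cycle. As the remaining factors of $\eta'$ are subdirect, $\sigma(E)\ne D$. But $\sigma$ is itself admissible for $E$, and $\sigma(E)\supseteq E$. Maximality gives $\sigma(E)=E$, and so $\rho(E)\subseteq E$. This proves the claim.

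We now use induction on $m$, the case $m=1$ being clear. Let $R_1$ and $S_1$ consist of the tuples of $R$ and $S$ whose first entry lies in $E$. Then $R_1\ne\emptyset$. For $i>1$, the claim applied to $\pr_{1,i}R$ shows that $\pr_iR_1$ equals $D$ or lies in $E$.

Let $I$ be the set of those $i>1$ with $\pr_iR_1=D$. If $I$ is empty, we are done. Otherwise the induction hypothesis applies to $\pr_IR_1\abs\pr_IS_1$. It gives a tuple of $R_1$ whose entries in $I$ lie in $E$. Its other entries lie in $E$ as well.
\end{proof}

Let $Y_1,\dots,Y_N\subseteq K^n$. A \emph{tree formula} over these relations is a conjunction of atoms $Y_j(u_1,\dots,u_n)$ in which every variable has a sort in $[n]$, the variable in position $i$ has sort $i$, and the incidence graph of atoms and variables is a tree. A common tuple of the relations occurring in a tree formula satisfies it.

A family of non-empty subuniverses $D_1,\dots,D_n$ of $\bK$ is \emph{consistent} if every $Y_j\cap\prod_iD_i$ projects onto every $D_i$. If the $Y_j$ are subuniverses and all tree formulas over them are satisfiable, then a consistent family exists. This is the usual description of arc consistency: let $D_i$ be the intersection, over all tree formulas and their variables of sort $i$, of the sets of values that the variable takes in solutions.

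\begin{proposition}\label{prop:tree}
Let $N\ge1$ and $Y_1,\dots,Y_N\abs X\subseteq K^n$. If $Y_1\cap\dots\cap Y_N=\emptyset$, then some tree formula over the $Y_j$ is unsatisfiable.
\end{proposition}

\begin{proof}
Suppose not, and take a minimal consistent family $D_1,\dots,D_n$. Intersect $X$ and all the $Y_j$ with $\prod_iD_i$. We still have $Y_j\abs X$, and all these relations now project onto every $D_i$. Since the $Y_j$ have no common tuple, some $D_i$ has more than one element. Let $E\subsetneq D_i$ come from Lemma~\ref{lem:diagonal}.

Take any tree formula over the $Y_j$. Let $R$ be the projection of its solution set onto the variables of sort $i$, and let $S$ be defined in the same way with $X$ in every atom. Then $R\abs S$. By consistency, any value in $D_i$ of a variable of sort $i$ extends along the tree to a solution, so $R$ is subdirect. The relation $S$ contains every constant tuple over $D_i$, since one tuple of $X$ can be placed on all atoms.

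So the formula has a solution in which all variables of sort $i$ lie in $E$. Hence all tree formulas stay satisfiable when the $i$th coordinate of every $Y_j$ is restricted to $E$. This gives a smaller consistent family, a contradiction.
\end{proof}

\subsection{Bounding the tree}\label{sec:bound}

The finiteness of the signature enters through the following theorem. An algebra is \emph{finitely related} if its term operations are the polymorphisms of finitely many relations.

\begin{theorem}[Barto and Bul\'in \cite{BB}]\label{thm:BB}
Let $M'$ be a non-empty subuniverse of a finite, idempotent, finitely related algebra with domain $M$. Suppose that there are term operations $d_1,\dots,d_l$ satisfying \eqref{eq:jonsson} and $d_j(M',M,M')\subseteq M'$ for all $j$. Then there is a term operation $t$ whose value lies in $M'$ whenever at most one of its arguments lies outside $M'$.
\end{theorem}

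We cannot apply it to $\bK$, which need not be finitely related. The next lemma works around this.

\begin{lemma}\label{lem:degree}
There is a constant $k_0\geq2$ with the following property. Let $N\ge k_0$, let $\chi(z,y_1,\dots,y_N)$ be a pH-formula, and let $\theta_j(z,y_j)$ be marked formulas for $j\in[N]$. If
\begin{equation}\label{eq:unary}
\forall z\,\exists\bar y\;(\chi\wedge\theta_1\wedge\dots\wedge\theta_N)
\end{equation}
becomes true whenever one $\theta_j$ is replaced by $\theta_j^\flat$, then it is true.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the structure on $K$ whose relations are $[R(y_1,\dots,y_r)]$ for each relation $R$ of $\cA$, all unary relations of the form $[\phi]$, and all singletons. It has finitely many relations, and they are preserved by $\bK$.

List as $(T_1,W_1),\dots,(T_r,W_r)$ all pairs of non-empty unary relations of the form $[\phi]$ with $T_i\abs W_i$. Put
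\[ M=K\times W_1\times\dots\times W_r,\qquad M'=K\times T_1\times\dots\times T_r, \]
with coordinates numbered from $0$. Let the polymorphisms of $\mathcal K$ act coordinatewise on $M$. This algebra is idempotent and finitely related. Indeed, its operations are exactly those that preserve the relations $\{(m,m'):m_i=m'_j\}$ for $0\le i,j\le r$, and the relations of $\mathcal K$ imposed on coordinate $0$.

By Lemma~\ref{lem:directed} and Theorem~\ref{thm:BB}, $\mathcal K$ has a polymorphism $t$ such that, for every $i$, the value of $t$ lies in $T_i$ whenever one argument lies in $W_i$ and the others lie in $T_i$. Let $k_0$ be its arity. We may assume $k_0\ge2$, by adding a dummy argument if necessary.

Now suppose that \eqref{eq:unary} fails at $z=\omega$. Write $z^\omega$ for the tuple of variables $(z_{\omega_a})_{a\in A}$, whose value at $z=\id$ is $\omega$. In $\chi(z^\omega,\bar y)$, replace recursively each subformula $\forall u\,\rho(u)$ by $\bigwedge_{a\in A}\rho(z_a)$. The result is a pp-formula $\chi'(z,\bar y)$. It is implied by $\chi(z^\omega,\bar y)$ for every $z$, and is equivalent to it at $z=\id$. The relation $[\chi']$ is pp-definable in $\mathcal K$, reading $z_a$ as $\pi_a$. So $t$ preserves it.

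Put $T'_j=[\theta_j(z^\omega,y_j)]$ and $W'_j=[\theta_j^\flat(z^\omega,y_j)]$, so that $T'_j\abs W'_j$. By the hypothesis and (F1), for each $i\in[N]$ the relation $[\chi']$ has a tuple whose $i$th entry lies in $W'_i$ and whose $j$th entry lies in $T'_j$ for all $j\neq i$. In particular every $T'_j$ is non-empty, so every pair $(T'_j,W'_j)$ is on our list.

Applying $t$ to the tuples for $i=1,\dots,k_0$ gives a tuple of $[\chi']\cap\prod_jT'_j$. Its value at $\id\in Z$ satisfies $\chi\wedge\bigwedge_j\theta_j$ with $z=\omega$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii) in Theorem~\ref{thm:equiv}]
Put $\ell=4^{|K|}+1$. We show that $\cA$ is $k$-Helly for $k=k_0^{\ell}$.

Suppose that \eqref{eq:helly} fails at $\bar x=u$. Substitute $z_{u_i}$ for each $x_i$ and quantify $z$ universally. The resulting sentence fails at $z=\id$. If it stays false after some marks are relaxed, so does the original sentence. So we may assume that $\bar x=z$. We may also assume that $N\ge1$ and that $\bar y$ is non-empty. Put
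\[ X=\Big[\chi\wedge\bigwedge_i\theta_i^\flat\Big],\qquad Y_j=\Big[\chi\wedge\theta_j\wedge\bigwedge_i\theta_i^\flat\Big]. \]
Then $Y_j\abs X$, and the $Y_j$ have empty intersection. By Proposition~\ref{prop:tree}, some tree formula over $X,Y_1,\dots,Y_N$ is unsatisfiable.

Call an atom \emph{strong} if its relation is some $Y_j$. Choose an unsatisfiable tree formula with as few strong atoms as possible. It suffices to show that it has at most $k$ strong atoms. For then $X$ and the corresponding $Y_j$ have no common tuple, and by (F1) all other marks can be relaxed.

To \emph{weaken} a part of the tree formula is to replace its strong atoms by $X$. By minimality,
\begin{equation}\label{eq:minimal}
\text{weakening any part that contains a strong atom makes the formula satisfiable.}
\end{equation}
Each part is a marked formula, with the mark $\theta_j$ designated in each atom $Y_j$, and weakening is its relaxation.

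Assume that there are at least two strong atoms, and let $\mathcal T$ be the smallest subtree of the incidence tree that contains them all. Call a node of $\mathcal T$ \emph{critical} if it is a strong atom or has degree at least $3$ in $\mathcal T$. All leaves of $\mathcal T$ are critical.

\emph{Degrees in $\mathcal T$ are less than $k_0$.} Each edge of $\mathcal T$ at a node $\nu$ leads to a branch of the tree formula that contains a strong atom. The branch meets the rest of the formula in one variable. After its other variables are quantified existentially, it is a marked formula with one free variable besides $z$.

Let $\chi$ in Lemma~\ref{lem:degree} describe $\nu$ together with the branches that have no strong atom. If $\nu$ is a variable, use equalities to identify the free variables of the branches. By \eqref{eq:minimal} and that lemma, there are fewer than $k_0$ edges of $\mathcal T$ at $\nu$.

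\emph{A path in $\mathcal T$ has at most $\ell$ critical nodes.} Suppose that a path has more. Choose an edge of the path between each two consecutive critical nodes, so that at least $\ell$ edges are chosen. Cutting the tree formula at such an edge gives two parts with one common variable. Let $L$ be the set of values of that variable in solutions of the part containing the start of the path. Let $M$ be the corresponding set for the other part. These sets are disjoint, because the formula is unsatisfiable.

There are at most $4^{|K|}$ pairs $(L,M)$, so two of the cuts give the same pair. The part between these cuts, with all its side branches, defines a binary relation $\rho$ such that
\[ \rho(L)=L\qquad\text{and}\qquad\rho^{-1}(M)=M. \]
This part contains a critical node, and hence a strong atom. Its weakening defines a relation $\sigma$ with $\rho\abs\sigma$. By \eqref{eq:minimal}, $\sigma$ meets $L\times M$. This contradicts Lemma~\ref{lem:leak}.

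Suppressing the non-critical nodes of $\mathcal T$ leaves a tree whose degrees are less than $k_0$ and whose paths have at most $\ell$ nodes. It has at most $k_0^\ell$ nodes, and they include all the strong atoms.
\end{proof}

\section{Decidability and the border with co-NP}

\begin{corollary}\label{cor:decide}
It is decidable whether a given finite constraint language has a split Hubie-pol. Hence, if $\PiP\ne\mathrm{Pspace}$, it is decidable whether its QCSP is Pspace-complete.
\end{corollary}

\begin{proof}
Search in parallel for operations $t,f_1,\dots,f_k$ as in Definition~\ref{def:hubie}, and for pH-formulas that define a mighty tuple. Each candidate can be checked in finite time. By Theorem~\ref{thm:equiv}, exactly one search succeeds. The second statement follows from Theorem~\ref{thm:main}.
\end{proof}

Following \cite{ZhukPGP}, let $\cA^*$ be the direct power $\cA^Z$ expanded by the unary relations $\{\pi_a\}$ for $a\in A$. For quantifier-free $\psi$, the sentence $\forall z\,\exists\bar y\,\psi$ holds in $\cA$ exactly when $\psi$ has a solution in $\cA^*$ with $z_a=\pi_a$ for all $a$. So deciding such sentences is polynomially equivalent to $\CSP(\cA^*)$. By \cite{Bulatov,ZhukCSP}, this problem is in P if $\cA^*$ has a weak near-unanimity polymorphism, and is NP-complete otherwise.

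\begin{corollary}\label{cor:np}
Let $\cA$ be a finite constraint language.
\begin{enumerate}[(i)]
\item If $\cA$ has no split Hubie-pol, then $\QCSP(\cA)$ is Pspace-complete.
\item If $\cA$ has a split Hubie-pol and $\cA^*$ has no weak near-unanimity polymorphism, then $\QCSP(\cA)$ is NP-hard and in $\PiP$.
\item If both polymorphisms exist, then $\QCSP(\cA)$ is in co-NP.
\end{enumerate}
In particular, $\QCSP(\cA)$ is NP-hard or in co-NP.
\end{corollary}

\begin{proof}
Items (i) and (ii) follow from Theorem~\ref{thm:main} and the remarks above. For (iii), reduce the input to a sentence $\forall\bar x\,\exists\bar y\,\psi$ by Theorem~\ref{thm:main}(a). This sentence is false if and only if, for some tuple $u$ over $A$, substituting $z_{u_i}$ for each $x_i$ gives a false sentence $\forall z\,\exists\bar y\,\psi'$. The tuple $u$ is a certificate of falsity that can be checked in polynomial time.
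\end{proof}

\section{Conclusion}

Hubie-pols were introduced to explain why alternation is harmless for collapsible languages. Their split form explains it for every finite language whose QCSP is not Pspace-complete. We have not classified the complexities that occur inside $\PiP$. Theorem~\ref{thm:main} shows that this remaining problem is entirely about $\Pi_2$-sentences.

The Helly number produced by our proof is enormous, and it governs the exponent of the reduction.

\begin{question}
Is there a reduction from $\QCSP(\cA)$ to $\Pi_2$-$\QCSP(\cA)$ whose size is bounded by a polynomial of absolute degree, for all $\cA$ with a split Hubie-pol?
\end{question}

Our proof passes through an idempotent algebra, but the reduction stays inside the original language. It therefore does not decide whether the customary assumption of constants loses generality.

\begin{question}
Is every $\QCSP(\cA)$ polynomially equivalent to the QCSP of some finite language with constants naming all its elements?
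\end{question}

\end{document}
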